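\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{discussion}{Discussion}
\newtheorem{remark}{Remark}

\begin{document}
\title{On Approximating Marton's Inner Bound and the Capacity Region of the General Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum capacity of a $K$-receiver broadcast channel lies between $C$ and $KC$, where $C$ is the largest single-user capacity. We show that, under the Exponential Time Hypothesis, these trivial bounds are the best that can be computed efficiently. No polynomial-time algorithm distinguishes channels on which all receivers can be served simultaneously at rate $(1-o(1))C$ from channels whose sum capacity is at most $(1+o(1))C$. The approximation threshold of the sum capacity is therefore exactly $K$. For two receivers the hard channels are semi-deterministic, and the threshold for Marton's sum-rate is exactly $2$. We obtain the same sharp thresholds for interference channels and for the capacity region of degraded broadcast channels.
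\end{abstract}

\section{Introduction}
A discrete memoryless broadcast channel with $K$ receivers is a transition matrix $q(y_1,\dots,y_K|x)$ on finite alphabets. Its capacity region consists of the tuples $(R_0,R_1,\dots,R_K)$ at which a common message of rate $R_0$, and a private message of rate $R_a$ for each receiver $a$, can be sent reliably \cite{EGK}. For $K=2$ we write $Y=Y_1$ and $Z=Y_2$. The standard achievable region is then the following.

\emph{Marton's inner bound \cite{Marton}, in the form used in \cite{GEA}:} A non-negative triple is achievable if, for some $p(u,v,w,x)$,
\begin{align*}
R_0+R_1&\le I(UW;Y),\\
R_0+R_2&\le I(VW;Z),\\
R_0+R_1+R_2&\le \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W),\\
2R_0+R_1+R_2&\le I(UW;Y)+I(VW;Z)-I(U;V|W).
\end{align*}

The cardinality bounds of \cite{GA} made this region computable. Gohari, El Gamal and Anantharam \cite{GEA} restricted its maximizers further, with two aims: to evaluate the bound efficiently, and to decide whether it equals the capacity region. Huang, Liu and Liu \cite{HLL} recently showed that it does not always equal the capacity region. Salek and Smith \cite{SS} then characterized the capacity region by a stationary formula whose auxiliary alphabets are unbounded.

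We take up the first aim, for the capacity region itself as well as for Marton's bound. Given the transition matrix, how much can any efficient procedure say about the achievable rates? Let $C_a=\max_{p(x)}I(X;Y_a)$ and $C=\max_aC_a$. These numbers are given by convex programs. Time division achieves the sum-rate $C$, and the cut-set bound limits the sum-rate to $KC$. The consequences below follow from one unconditional reduction, combined with the Exponential Time Hypothesis (ETH).

\emph{Optimality of the trivial bounds:} No polynomial-time algorithm can tell whether the capacity region is essentially the time-division region or essentially the whole cut-set region. In particular, the sum capacity cannot be approximated efficiently within any factor smaller than $K$.

\emph{Computing Marton's inner bound:} Marton's sum-rate cannot be approximated efficiently within any factor smaller than $2$. This holds already for semi-deterministic channels, where Marton's bound is known to be tight \cite{Marton,GP}. A single-letter formula with cardinality bounds can thus be too hard to evaluate to any non-trivial accuracy.

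\emph{Other channels, and codes:} The same threshold holds for interference channels, and hence for the Han--Kobayashi bound. It also holds for the capacity region of physically degraded broadcast channels. Under the randomized form of ETH, no efficient code construction beats time division on all the channels where a $K$-fold gain is possible.

Earlier hardness results of this kind concern much finer accuracy. Leditzky, Alhejji, Levin and Smith \cite{LALS} proved NP-hardness for the multiple access channel at an additive error that is inverse polynomial in the alphabet size. Bruno and Vaccaro \cite{BV} did the same for the information bottleneck. For broadcast channels, Fawzi and Ferm\'e \cite{FF} studied the one-shot success probability and proved a lower bound in a value-query model. We know of no earlier result that excludes any constant approximation factor greater than one for the broadcast sum capacity or for Marton's sum-rate.

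Our proof borrows several tools. Grouping a constraint system into blocks of size about $\sqrt n$ is the idea behind birthday repetition \cite{AIM}. An entropy-based soundness analysis of such a reduction appears in \cite{BKRW}. Conditioning on a few random coordinates to remove correlations is the method of \cite{BRS,RT}; see also \cite{MR}. The converse is an approximate form of the argument for more capable channels \cite{KM,EG}. What is new is the channel built from these tools. It has an interference signal that can be made almost negligible if a given formula is satisfiable. Otherwise the interference carries almost as much information as the intended signals.

Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them. Two elementary lemmas are proved in the appendices.

\section{Main Results}\label{sec:main}
Logarithms are to base two, $[k]=\{1,\dots,k\}$, and $K\ge2$ is fixed. We write $\mathcal C(q)$ for the capacity region. The sum capacity is the maximum of $R_1+\dots+R_K$ over $\mathcal C(q)$. For $c\ge0$, put
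\begin{align*}
\mathcal T(c)&=\{R\ge0:\ R_0+R_1+\dots+R_K\le c\},\\
\mathcal Q(c)&=\{R\ge0:\ R_0+R_a\le c\ \text{ for all }a\in[K]\}.
\end{align*}
The first is the capacity region of one link of capacity $c$ heard by all receivers. The second is that of $K$ separate links of capacity $c$. Every channel satisfies $\mathcal C(q)\subset\mathcal Q(C)$.

\begin{definition}
The \emph{size} $N$ of a channel is the number of entries of its transition matrix. Algorithms receive the whole matrix, whose entries are rationals of $O(\log N)$ bits. An algorithm \emph{approximates} a quantity $S$ \emph{within a factor} $\rho$ if it always returns a number $v$ with $v\le S\le\rho v$.
\end{definition}

\begin{definition}[\cite{IP,IPZ}]
\emph{ETH} is the statement that, for some $c>0$, no algorithm decides satisfiability of 3-CNF formulas with $m$ clauses in time $O(2^{cm})$. \emph{Randomized ETH} is the same statement for bounded-error algorithms.
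\end{definition}

\subsection{Optimality of the trivial bounds}
The first theorem uses no hypothesis.

\begin{theorem}\label{thm:red}
There are constants $s_0,c_0$ and a deterministic algorithm with the following property. Given a 3-CNF formula $\varphi$ with $m\ge2$ clauses and an integer $s\ge s_0$, it runs in time $2^{\sqrt m\,(s\log m)^{c_0}}$. It either correctly declares $\varphi$ unsatisfiable, or outputs an integer $r\ge s$ and a broadcast channel $q$. The input $X=(X_1,\dots,X_K)$ of $q$ ranges over a product set $\mathcal A^K$, the output $Y_1$ is a function of $X_1$, and
\[
C=r,\qquad \mathcal T(r-1)\subset\mathcal C(q)\subset\mathcal Q(r).
\]
Moreover:
\begin{itemize}
\item If $\varphi$ is satisfiable, there are independent $X_1,\dots,X_K$ with
\begin{equation}\label{eq:yes}
I(X_a;Y_a)\ge(1-K/s)\,r\qquad\text{for all }a,
\end{equation}
and $\mathcal C(q)\supset\mathcal Q((1-K/s)r)$.
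\item If $\varphi$ is unsatisfiable, then every input distribution satisfies
\begin{equation}\label{eq:no}
I(X;Y_a)\le I(X;Y_b)+2r/s\qquad\text{for all }a\ge1,\ b\ge2,
\end{equation}
and $\mathcal C(q)\subset\mathcal T((1+4K/s)r)$.
\end{itemize}
\end{theorem}

Its main consequence is the following.

\begin{theorem}\label{thm:main}
Assume ETH and fix $\eta\in(0,1)$. There is $c>0$ such that, with $\epsilon=(\log N)^{-c}$, no algorithm running in time $N^{O((\log N)^{1-\eta})}$ distinguishes between
\[
\text{\rm(A)}\quad \mathcal C(q)\supset\mathcal Q((1-\epsilon)C)
\qquad\text{and}\qquad
\text{\rm(B)}\quad \mathcal C(q)\subset\mathcal T((1+\epsilon)C).
\]
In particular, no such algorithm approximates the sum capacity within a constant factor $\rho<K$.
\end{theorem}

\begin{discussion}
Every factor $\rho>K$ is achievable in polynomial time, by estimating $C$. So the threshold is exactly $K$.

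The theorem applies to every method of bounding capacity, including methods not yet found. Fix $\epsilon>0$. Any polynomial-time lower bound on the sum capacity returns at most $(1+\epsilon)C$ on some channel whose sum capacity is at least $(K-\epsilon)C$. Any polynomial-time upper bound returns at least $(K-\epsilon)C$ on some channel whose sum capacity is at most $(1+\epsilon)C$. Otherwise the bound would separate (A) from (B) for large $N$.
\end{discussion}

In what follows, a quantity is called \emph{hard within} $\rho$ if, for every $\eta>0$, no algorithm running in time $N^{O((\log N)^{1-\eta})}$ approximates it within a factor $\rho$.

\subsection{Computing Marton's inner bound}
\begin{corollary}\label{cor:marton}
Assume ETH and let $\rho<2$. Each of the following is hard within $\rho$, even for two-receiver semi-deterministic channels:
\begin{itemize}
\item Marton's sum-rate, and the normalized sum-rate of any of its multi-letter extensions;
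\item the sum-rate without superposition, $\max_{p(u,v,x)}[I(U;Y)+I(V;Z)-I(U;V)]$;
\item the sum-rate of the Nair--El Gamal outer bound \cite{NE}.
\end{itemize}
\end{corollary}

\begin{discussion}
All these quantities lie between $C$ and $2C$, so the constant $2$ is sharp. For binary inputs, Marton's sum-rate is easy to evaluate because of the inequality
\[
I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}
\]
of \cite{GJNW}. It was suggested in \cite{GEA} that an extension of this inequality to larger alphabets could lead to efficient evaluation in general. Under ETH, no such extension, and no other restriction on the maximizers, yields a polynomial-time algorithm with a non-trivial approximation factor.
\end{discussion}

\subsection{Other channels, and codes}
\begin{corollary}\label{cor:other}
Assume ETH.
\begin{itemize}
\item The sum capacity of the $K$-user discrete memoryless interference channel is hard within every $\rho<K$. For $K=2$ the same is true of the Han--Kobayashi sum-rate \cite{HK}, even if only one receiver sees interference.
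\item For physically degraded broadcast channels $X\to Y\to Z$, the maximum of $R_1/C_1+R_2/C_2$ over the capacity region is hard within every $\rho<2$.
\end{itemize}
\end{corollary}

The single-user bounds again match both thresholds.

\begin{corollary}\label{cor:codes}
Assume randomized ETH and fix $\epsilon,\gamma\in(0,1)$. No polynomial-time algorithm does the following for every channel with $\mathcal C(q)\supset\mathcal Q((1-\epsilon)C)$: output Boolean circuits for the encoder and decoders of a private-message code with sum-rate at least $(1+\gamma)C$ and average error probability at most $\gamma/8$.
\end{corollary}

\begin{remark}
Some complexity assumption is unavoidable in Corollary \ref{cor:marton}. If $\mathrm P=\mathrm{NP}$, Marton's sum-rate can be approximated in polynomial time, because near-optimal auxiliaries have descriptions of polynomial length. We do not know whether $\mathrm P\ne\mathrm{NP}$ is enough for Theorem \ref{thm:main}, or whether its time bound can be raised substantially. The results concern growing alphabets and say nothing about any one fixed channel.
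\end{remark}

\section{Proofs}\label{sec:proofs}
We use two published theorems. A \emph{constraint system} has $n$ variables with values in a finite set $\Sigma$. The variables are the vertices of a simple graph, and each edge carries one constraint on its two endpoints.

\begin{fact}[Quasi-linear PCP theorem \cite{Dinur,BSS}]\label{fact:pcp}
There are constants $\Delta\ge1$ and $\delta\in(0,1)$, a finite set $\Sigma$, and a polynomial-time map with the following property. It sends a 3-CNF formula $\varphi$ with $m$ clauses to a constraint system over $\Sigma$ with $n=O(m\,\mathrm{polylog}\,m)$ variables and maximum degree at most $\Delta$. If $\varphi$ is satisfiable, so is the system. Otherwise every assignment violates at least $\delta n$ constraints.
\end{fact}

The theorem is usually stated for regular multigraphs. Merging parallel edges, and replacing each loop by an edge to a new dummy variable, changes only the constants.

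\begin{fact}[Extractors {\cite[Theorem 1.5]{GUV}}]\label{fact:ext}
Fix $\epsilon_0>0$. For all positive integers $r,\kappa$ with $2\kappa\le r$, there are a power of two $D\le r^{O(1)}$ and a polynomial-time computable map
\[
\mathrm{Ext}:\{0,1\}^r\times[D]\to[2^\kappa]
\]
with the following property. If no value of $E$ has probability above $2^{-2\kappa}$, and $J$ is uniform on $[D]$ and independent of $E$, then $\mathrm{Ext}(E,J)$ is within total variation distance $\epsilon_0$ of uniform.
\end{fact}

Here is the plan. To send a symbol $e$, the transmitter must attach a locally consistent assignment to a few blocks of variables, which are selected by $e$. The channel reads some of these blocks at random and adds a hash of what it reads to every output except the first. If all local assignments come from one global assignment, what is read has small entropy. If there is no good global assignment, what is read nearly determines $e$. Every receiver that sees the hash is then nearly as capable as any other receiver, and time division is nearly optimal.

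\subsection{The channel}
Apply Fact \ref{fact:pcp} to $\varphi$. Let $L=\lceil\sqrt n\rceil$, and let $k=2^\kappa$ satisfy $4\Delta^2L\le k<8\Delta^2L$. Since $L\le2\sqrt n$,
\begin{equation}\label{eq:k}
k^2\le256\Delta^4n,\qquad kL\le32\Delta^2n.
\end{equation}

\begin{lemma}\label{lem:blocks}
The variables can be partitioned in polynomial time into $k$ blocks, some possibly empty, of at most $L$ variables each, so that no constraint lies inside a block and at most one constraint joins any two blocks.
\end{lemma}

The proof is in Appendix \ref{app:blocks}. Fix an integer $s_0>2^{18}\Delta^4/\delta$, and set
\[
\epsilon_0=\frac{\delta}{128\Delta^3},\qquad t=s^5\kappa,\qquad r=st\kappa .
\]
Take $\mathrm{Ext}:\{0,1\}^r\times[D]\to[k]$ from Fact \ref{fact:ext}, and regard its values as blocks.

\emph{Inputs.} Let $\mathcal A$ be the set of pairs $(e,\omega)$ of the following form. The string $e$ belongs to $\{0,1\}^r$. The assignment $\omega$ gives values to the variables in the blocks $\mathrm{Ext}(e,1),\dots,\mathrm{Ext}(e,D)$, and satisfies every constraint between two of these variables. If some $e$ has no such $\omega$, the algorithm declares $\varphi$ unsatisfiable, which is correct. Assume from now on that this does not happen. For $j\in[D]$, define
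\[
B_j(e,\omega)=\big(\mathrm{Ext}(e,j),\ \text{the restriction of $\omega$ to the block }\mathrm{Ext}(e,j)\big).
\]
We call such a pair a \emph{labelled block}. For $J=(J_1,\dots,J_t)\in[D]^t$, put
\[
G_J(e,\omega)=\big(B_{J_1}(e,\omega),\dots,B_{J_t}(e,\omega)\big).
\]
A channel input is $x=(x_1,\dots,x_K)\in\mathcal A^K$, with $x_a=(e_a,\omega_a)$. We write $G_J(x)=(G_J(x_1),\dots,G_J(x_K))$.

\emph{Outputs.} Let $\lambda=r+Kt(\kappa+L\lceil\log|\Sigma|\rceil)$. Encode the values of $G_J(x)$ injectively as elements of the field $\mathbb F_{2^\lambda}$. For $\alpha,g\in\mathbb F_{2^\lambda}$, let $h_\alpha(g)$ be the first $r$ coordinates of $\alpha g$ in a fixed basis over $\mathbb F_2$. At each use, the channel draws $(J,\alpha)$ uniformly from $[D]^t\times\mathbb F_{2^\lambda}$, independently of the input. Its outputs are
\begin{equation}\label{eq:channel}
Y_1=e_1,\qquad Y_a=\big(J,\ \alpha,\ e_a\oplus h_\alpha(G_J(x))\big)\quad(2\le a\le K).
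\end{equation}
Let $O_a\in\{0,1\}^r$ be the last component of $Y_a$, with $O_1=Y_1$. For every input distribution,
\begin{equation}\label{eq:IH}
I(X;Y_a)=H(O_a|J,\alpha)\le r.
\end{equation}
If $(e,g)\ne(e',g')$, then
\begin{equation}\label{eq:hash}
\Pr_\alpha\{e\oplus h_\alpha(g)=e'\oplus h_\alpha(g')\}\le2^{-r}.
\end{equation}
Indeed, the probability is zero if $g=g'$, and otherwise $\alpha(g-g')$ is uniform.

\subsection{Three lemmas}
The first lemma is the main step.

\begin{lemma}\label{lem:sound}
Suppose that $\varphi$ is unsatisfiable. Let $A=(E,\Omega)$ be a random element of $\mathcal A$ that takes at most $2^r$ values. Let $J$ be uniform on $[D]^t$ and independent of $A$. Then
\[
H(E|J,G_J(A))\le r/s .
\]
\end{lemma}

\begin{proof}
Suppose not. We construct an assignment that violates fewer than $\delta n$ constraints.

Write $B_j=B_j(A)$, and let $J_{t+1}$ be one more independent uniform index. For $0\le i\le t$, put
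\[
\Gamma_i=(J_1,B_{J_1},\dots,J_i,B_{J_i}),\qquad u_i=H(B_{J_{i+1}}|J_{i+1},\Gamma_i).
\]

\emph{Step 1: two further labelled blocks are nearly independent.} The indices are independent and identically distributed, so for $i<t$,
\[
u_i-u_{i+1}=\frac1{D^2}\sum_{j,j'\in[D]}I(B_j;B_{j'}|\Gamma_i)\ge0.
\]
Summation by parts and the chain rule give
\[
\sum_{i=0}^{t-1}(i+1)(u_i-u_{i+1})\le\sum_{i=0}^{t-1}u_i=H(G_J(A)|J)\le H(A)\le r.
\]
Hence $u_i-u_{i+1}\le2r/t^2$ for some $i<t$. Fix this $i$ and write $\Gamma=\Gamma_i$. Define
\[
f(g)=\frac1{D^2}\sum_{j,j'}I(B_j;B_{j'}|\Gamma=g),\qquad\text{so that}\quad \mathbb E f(\Gamma)\le 2r/t^2.
\]

\emph{Step 2: the symbol $E$ is still spread out.} Since $\Gamma$ is a function of $(J,G_J(A))$, we have $H(E|\Gamma)>r/s$. Let $\mathcal L$ be the event that $p(E|\Gamma)\le2^{-r/(4s)}$. Given $\Gamma$, the variable $E$ takes at most $2^{r/(4s)}$ values outside $\mathcal L$, and at most $2^r$ values on $\mathcal L$. Thus
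\[
\frac rs<H(E|\Gamma)\le1+\frac r{4s}+r\Pr(\mathcal L).
\]
As $r/(4s)\ge1$, this gives $\Pr(\mathcal L)>1/(2s)$. So the set of values $g$ with $\Pr(\mathcal L|\Gamma=g)\ge1/(4s)$ has probability at least $1/(4s)$. It therefore contains a value $g$ for which
\begin{equation}\label{eq:g}
\Pr(\mathcal L|\Gamma=g)\ge\frac1{4s},\qquad f(g)\le 4s\cdot\frac{2r}{t^2}=\frac8{s^3}.
\end{equation}
Fix this $g$. Let $\mu_j$ be the law of $B_j$ given $\Gamma=g$, and let $\mu=D^{-1}\sum_j\mu_j$. This is a distribution on labelled blocks.

\emph{Step 3: $\mu$ gives weight to almost every block.} Let $E'$ have the law of $E$ given $\Gamma=g$ and $\mathcal L$. By \eqref{eq:g}, each value of $E'$ has probability at most
\[
4s\,2^{-r/(4s)}=4s\,2^{-t\kappa/4}\le2^{-2\kappa},
\]
where we used $t/4\ge s^5/4\ge2+\log(4s)$. Let $\nu$ be the law of $\mathrm{Ext}(E',J')$ for an independent uniform $J'\in[D]$. By Fact \ref{fact:ext}, $\nu$ is within $\epsilon_0$ of uniform.

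Call a block $v$ \emph{good} if $\nu(v)\ge1/(2k)$, and \emph{bad} otherwise. Each bad block contributes more than $1/(2k)$ to the total variation distance. So there are at most $2\epsilon_0k$ bad blocks. The total $\mu$-probability of the labellings of a good block $v$ is at least
\begin{equation}\label{eq:good}
\Pr(\mathcal L|\Gamma=g)\,\nu(v)\ge\frac1{8sk}.
\end{equation}

\emph{Step 4: independent samples from $\mu$ rarely conflict.} Let $\mathcal V$ be the set of pairs of labelled blocks that violate a constraint joining the two blocks. By the definition of $\mathcal A$, the pair $(B_j,B_{j'})$ never lies in $\mathcal V$. Data processing for relative entropy gives
\[
I(B_j;B_{j'}|\Gamma=g)\ge\log\frac1{1-(\mu_j\times\mu_{j'})(\mathcal V)}\ge(\mu_j\times\mu_{j'})(\mathcal V).
\]
Averaging over $j,j'$ and using \eqref{eq:g}, we obtain
\begin{equation}\label{eq:conflict}
(\mu\times\mu)(\mathcal V)\le8/s^3.
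\end{equation}

\emph{Step 5: rounding.} Label each good block independently, according to $\mu$ conditioned on that block. Label the bad blocks arbitrarily. By Lemma \ref{lem:blocks}, every constraint joins two different blocks, and no two constraints join the same pair. By \eqref{eq:good}, \eqref{eq:conflict} and \eqref{eq:k}, the expected number of violated constraints between good blocks is at most
\[
(8sk)^2\,(\mu\times\mu)(\mathcal V)\le\frac{512k^2}{s}\le\frac{2^{17}\Delta^4n}{s}<\frac{\delta n}2.
\]
The number of constraints that touch a bad block is at most
\[
2\epsilon_0k\cdot L\Delta\le64\epsilon_0\Delta^3n=\frac{\delta n}2.
\]
Some assignment therefore violates fewer than $\delta n$ constraints. This contradicts Fact \ref{fact:pcp}.
\end{proof}

Lemma \ref{lem:sound} covers only distributions of small support. The next lemma shows that this is enough. It is the reason for hashing the interference down to $r$ bits, and it is proved in Appendix \ref{app:entropy}.

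\begin{lemma}\label{lem:entropy}
The channel \eqref{eq:channel} has the following two properties.
\begin{itemize}
\item For all $a,b$ and every input distribution $p$, some distribution $\hat p$ on at most $2^r$ inputs satisfies
\[
I_p(X;Y_a)-I_p(X;Y_b)\le I_{\hat p}(X;Y_a)-I_{\hat p}(X;Y_b)+1.
\]
\item If $X$ takes at most $2^r$ values and $b\ge2$, then $I(X;Y_b)\ge H(G_J(X)|J)-1$.
\end{itemize}
\end{lemma}

The last lemma turns a comparison of the receivers into a converse for codes of every length.

\begin{lemma}\label{lem:converse}
Let $d\ge0$. Suppose that a broadcast channel satisfies $I(X;Y_a)\le I(X;Y_b)+d$ for all $a\ge1$, $b\ge2$ and all input distributions. Then every code of length $\ell$ and average error probability $P_e$ satisfies
\[
(1-P_e)(R_0+R_1+\dots+R_K)\le C_K+2Kd+K/\ell.
\]
\end{lemma}

\begin{proof}
Write $\mathbf X$ and $\mathbf Y_a$ for the input and output sequences, and $X(i)$, $Y_a(i)$ for their $i$th letters. Let $S$ be any collection of the messages. We first show that
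\begin{equation}\label{eq:hybrid}
I(\mathbf X;\mathbf Y_a|S)\le I(\mathbf X;\mathbf Y_b|S)+\ell d\qquad(a\ge1,\ b\ge2).
\end{equation}
Replace the letters of $\mathbf Y_b$ by those of $\mathbf Y_a$, one at a time. Put
\[
S_i=\big(S,\ Y_a(1),\dots,Y_a(i-1),\ Y_b(i+1),\dots,Y_b(\ell)\big).
\]
By the chain rule and memorylessness, the $i$th replacement changes the mutual information by
\[
I(X(i);Y_a(i)|S_i)-I(X(i);Y_b(i)|S_i).
\]
Given $S_i$, the $i$th outputs are still generated from $X(i)$ by the channel. So this change is at most $d$, which proves \eqref{eq:hybrid}.

Let $M_0,\dots,M_K$ be the messages, and put $W_a=(M_0,M_a,M_{a+1},\dots,M_K)$. Fano's inequality gives
\[
(1-P_e)\ell(R_0+R_K)-1\le I(W_K;\mathbf Y_K)=I(\mathbf X;\mathbf Y_K)-I(\mathbf X;\mathbf Y_K|W_K).
\]
For $2\le a<K$, we use the independence of the messages and apply \eqref{eq:hybrid} in both directions:
\begin{align*}
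(1-P_e)\ell R_a-1&\le I(M_a;\mathbf Y_a|W_{a+1})=I(\mathbf X;\mathbf Y_a|W_{a+1})-I(\mathbf X;\mathbf Y_a|W_a)\\
&\le I(\mathbf X;\mathbf Y_K|W_{a+1})-I(\mathbf X;\mathbf Y_K|W_a)+2\ell d.
\end{align*}
For the first receiver, one direction suffices:
\[
(1-P_e)\ell R_1-1\le I(\mathbf X;\mathbf Y_1|W_2)\le I(\mathbf X;\mathbf Y_K|W_2)+\ell d.
\]
When these $K$ inequalities are added, the conditional terms cancel. The lemma follows from $I(\mathbf X;\mathbf Y_K)\le\ell C_K$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:red}]
We have $|\mathcal A|\le2^r|\Sigma|^{DL}$ and $|\mathcal Y_a|\le D^t2^{\lambda+r}$. Every transition probability is $0$ or $D^{-t}2^{-\lambda}$. The numbers $t,r,D$ are polynomial in $s\log m$, and $L=O(\sqrt m\,\mathrm{polylog}\,m)$. So exhaustive enumeration produces the transition matrix in the stated time.

By \eqref{eq:IH}, $C_a\le r$ for all $a$. Also $C_1=r$, because every $e_1$ occurs in some input. Thus $C=r$ and $\mathcal C(q)\subset\mathcal Q(r)$.

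Next, take any input distribution under which each $E_a$ is uniform, where $X_a=(E_a,\Omega_a)$. Send two independent inputs with the same $(J,\alpha)$. They have the same $E_a$ with probability $2^{-r}$. By \eqref{eq:hash}, they therefore give the same $O_a$ with probability at most $2^{1-r}$. Entropy is at least minus the logarithm of the collision probability, so Jensen's inequality gives $H(O_a|J,\alpha)\ge r-1$ for every $a$. All receivers can thus decode one message of any rate below $r-1$. Hence $\mathcal T(r-1)\subset\mathcal C(q)$.

We turn to the \textbf{first bullet}. Let $\omega^*$ satisfy the constraint system. Take $E_1,\dots,E_K$ independent and uniform. Let $X_a$ consist of $E_a$ and the restriction of $\omega^*$ to the blocks selected by $E_a$. Each labelled block is now determined by its block index. So $G_J(X)$ takes at most $k^{Kt}=2^{Kr/s}$ values. Given $Y_a$, the symbol $E_a$ has at most that many possible values, and \eqref{eq:yes} follows.

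For each $a$, draw an independent random codebook from the law of $X_a$, indexed by $(M_0,M_a)$. Send the $K$ selected codewords together. Under this ensemble, receiver $a$ sees the memoryless channel $p(y_a|x_a)$. It decodes reliably if $R_0+R_a<I(X_a;Y_a)$. Hence $\mathcal C(q)\supset\mathcal Q((1-K/s)r)$.

For the \textbf{second bullet}, fix $a\ge1$ and $b\ge2$. Suppose first that $X$ takes at most $2^r$ values. Given $(J,\alpha)$, the output $O_a$ is a function of $(E_a,G_J(X))$. Therefore
\begin{align*}
I(X;Y_a)&\le H(G_J(X)|J)+H(E_a|J,G_J(X))\\
&\le I(X;Y_b)+1+H(E_a|J,G_J(X_a))\\
&\le I(X;Y_b)+1+r/s.
\end{align*}
The second line uses the second part of Lemma \ref{lem:entropy}. The third uses Lemma \ref{lem:sound} with $A=X_a$. By the first part of Lemma \ref{lem:entropy}, every input distribution satisfies
\[
I(X;Y_a)-I(X;Y_b)\le2+r/s\le2r/s.
\]
This is \eqref{eq:no}. Lemma \ref{lem:converse} with $d=2r/s$ now gives $\mathcal C(q)\subset\mathcal T((1+4K/s)r)$.
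\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c=\eta/(24c_0)$, and apply Theorem \ref{thm:red} with $s=\lceil m^{2c}\rceil$. For large $m$, the reduction runs in time at most $2^{m^{1/2+\eta/8}}$. In particular $\log N\le m^{1/2+\eta/8}\le m$, and so
\[
\epsilon=(\log N)^{-c}\ge m^{-c}\ge4K/s.
\]
A satisfiable formula therefore gives a channel in case (A). An unsatisfiable one is either recognized by the reduction or gives a channel in case (B). Since $N\ge2^r\ge2^s$, we have $\epsilon\to0$, and the two cases are disjoint for large $m$.

An algorithm as in the theorem would distinguish them in time
\[
2^{O((\log N)^{2-\eta})}\le2^{O(m^{1-\eta/4})},
\]
because $(1/2+\eta/8)(2-\eta)\le1-\eta/4$. This contradicts ETH.

Finally, the sum capacity is at least $K(1-\epsilon)r$ in case (A), and at most $(1+\epsilon)r$ in case (B). An approximation within $\rho<K$ would separate the two for large $m$.
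\end{proof}

In the remaining proofs, $s$ is a sufficiently large constant power of two. Then $\log N\le\sqrt m\,\mathrm{polylog}\,m$, and a running time of $N^{O((\log N)^{1-\eta})}$ is $2^{o(m)}$. To show that a quantity is hard within $\rho$, it is enough to separate its values in the two cases of Theorem \ref{thm:red} by a factor larger than $\rho$.

\begin{proof}[Proof of Corollary \ref{cor:marton}]
Take $K=2$. The channel is semi-deterministic, since $Y=e_1$.

If $\varphi$ is satisfiable, choose $U=X_1$, $V=X_2$ and $W$ constant. Then $I(U;V)=0$. By \eqref{eq:yes}, each listed quantity is at least $2(1-2/s)r$.

If $\varphi$ is unsatisfiable, each listed quantity is at most the sum-rate of the Nair--El Gamal bound. That sum-rate is at most the maximum of $I(V;Z)+I(X;Y|V)$ over $p(v,x)$. Applying \eqref{eq:no} to each $p(x|v)$ gives
\[
I(V;Z)+I(X;Y|V)\le I(X;Z)+2r/s\le(1+2/s)r.
\]
The ratio of the two bounds tends to $2$ as $s$ grows.
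\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
For the first bullet, give the component $X_a\in\mathcal A$ to transmitter $a$. If $\varphi$ is satisfiable, treating interference as noise achieves the sum-rate $K(1-K/s)r$, by \eqref{eq:yes}. If it is not, the sum-rate is at most $(1+4K/s)r$, even when the transmitters cooperate. For $K=2$, the Han--Kobayashi sum-rate lies between that of treating interference as noise and the sum capacity. Only the second receiver sees interference.

For the second bullet, take $K=2$. Let $Z'$ equal $Y_2$ with probability $1/s$, and be an erasure otherwise. Let $Y'=(Y_1,Z')$. The channel $X\to Y'\to Z'$ is physically degraded, and its single-user capacities satisfy
\[
r\le C_1'\le(1+1/s)r,\qquad (1-1/s)\,r\le r-1\le sC_2'\le r.
\]
Its private-message capacity region \cite[Chapter 5]{EGK} is given by
\[
R_1\le I(X;Y'|W),\qquad R_2\le I(W;Z')=I(W;Y_2)/s.
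\]
If $\varphi$ is satisfiable, take $W=X_2$. By \eqref{eq:yes}, the pair with $R_1=sR_2=(1-2/s)r$ is achievable. If $\varphi$ is unsatisfiable, then \eqref{eq:no} gives
\[
R_1+sR_2\le I(X;Y_1|W)+r/s+I(W;Y_2)\le(1+3/s)r.
\]
So the maximum of $R_1/C_1'+R_2/C_2'$ is at least $2-O(1/s)$ in the first case, and at most $1+O(1/s)$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codes}]
Choose $s$ so that $K/s\le\epsilon$ and $5K/s\le\gamma/2$. Run the supposed algorithm, with its time limit, on the channel of Theorem \ref{thm:red}. Declare $\varphi$ unsatisfiable unless it returns a code of sum-rate at least $(1+\gamma)r$.

If $\varphi$ is satisfiable, it returns such a code with $P_e\le\gamma/8$. If $\varphi$ is unsatisfiable, Lemma \ref{lem:converse} and $r\ge s$ show that every such code has
\[
(1-P_e)(1+\gamma)\le1+5K/s\le1+\gamma/2,
\]
and hence $P_e\ge\gamma/4$. Simulating the code $O(1/\gamma^2)$ times distinguishes the two cases with bounded error. The total time is $2^{o(m)}$, contrary to randomized ETH.
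\end{proof}

\appendices
\section{}\label{app:blocks}
We prove Lemma \ref{lem:blocks} by the usual greedy argument for harmonious colourings; compare \cite{LM}. Place the variables one at a time. When placing a variable $v$, exclude:
\begin{itemize}
\item the blocks that already hold $L$ variables, of which there are at most $n/L\le L$;
\item the blocks that hold a variable at distance one or two from $v$, of which there are at most $\Delta^2$;
\item the blocks already joined by a constraint to the block of a placed neighbour of $v$, of which there are at most $\Delta\cdot\Delta L$.
\end{itemize}
At most $3\Delta^2L<k$ blocks are excluded, so $v$ can be placed.

By the second rule, no constraint lies inside a block. The same rule puts the placed neighbours of $v$ in different blocks, since they are within distance two of each other. So the constraints completed by placing $v$ join different pairs of blocks. By the third rule, none of these pairs was joined before.

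\section{}\label{app:entropy}
We prove Lemma \ref{lem:entropy}. Its two parts are standard estimates, for empirical entropy and for universal hashing.

For the first part, let $\hat p$ be the empirical distribution of $2^r$ independent samples from $p$. Fix a receiver $a$ and a value of $(J,\alpha)$. Let $P$ and $\hat P$ be the laws of $O_a$ under $p$ and $\hat p$. Then $\hat P$ is the empirical distribution of $2^r$ independent samples from $P$. Since $\mathbb E\hat P=P$,
\[
H(P)-\mathbb E H(\hat P)=\mathbb E\sum_o\hat P(o)\log\frac{\hat P(o)}{P(o)}.
\]
The right side is non-negative. By Jensen's inequality it is at most
\[
\log\mathbb E\sum_{o:P(o)>0}\frac{\hat P(o)^2}{P(o)}
=\log\Big(1+\frac{|\mathrm{supp}\,P|-1}{2^r}\Big)\le1.
\]
Averaging over $(J,\alpha)$ and using \eqref{eq:IH} gives
\[
I_p(X;Y_a)-1\le\mathbb E\,I_{\hat p}(X;Y_a)\le I_p(X;Y_a).
\]
Use the left inequality for receiver $a$ and the right one for receiver $b$. The claimed inequality then holds in expectation, and hence for some $\hat p$.

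For the second part, fix $J$. Put $F=(E_b,G_J(X))$, which takes at most $2^r$ values. Let $P$ be the law of $F$, and let $P_\alpha$ be the law of $O_b$ given $\alpha$. By \eqref{eq:hash}, every $f$ in the support of $P$ satisfies
\[
\mathbb E\big[P_\alpha(O_b)\,\big|\,F=f\big]\le P(f)+2^{-r}.
\]
By Jensen's inequality,
\[
H(F)-H(O_b|\alpha)=\mathbb E\log\frac{P_\alpha(O_b)}{P(F)}\le\log\big(1+2^{-r}|\mathrm{supp}\,P|\big)\le1.
\]
Averaging over $J$ gives $I(X;Y_b)\ge H(F|J)-1\ge H(G_J(X)|J)-1$.

\end{document}
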